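# Uniform synchronization of driven Frenkel–Kontorova lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slijepčević proved that in the depinned phase of the overdamped, periodically driven Frenkel–Kontorova chain, every solution of bounded width approaches the synchronized states along a set of sites and times of density one. We prove that, for all but countably many depinned mean spacings, the convergence holds as $t\to\infty$ uniformly over all sites. We allow interactions of any finite range, need no analyticity, and determine the exact basin of attraction. An example shows that exceptional mean spacings occur. For nearest-neighbour chains, absence of mode locking can replace the depinning hypothesis. For constant driving with nonzero velocity we prove the optimal rate $t^{-1/2}$, for large data and in every dimension.

## 1. Setting and results

### 1.1 The model

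Let $|k|$ be the $\ell^1$ norm on $\mathbb Z^d$, let $r\ge1$, and put $B=\{k:|k|\le r\}$. We study

$$\dot u_j=F\big(t,(u_{j+k})_{k\in B}\big),\qquad j\in\mathbb Z^d, \tag{1}$$

under the following hypotheses.

* **(H1)** $F$ and its derivatives $\partial_kF=\partial F/\partial x_k$ are continuous, and $F(t+1,x)=F(t,x)=F(t,x+\mathbf 1)$.
* **(H2)** $\partial_kF\ge0$ for $k\neq0$, and $\partial_kF>0$ for $|k|=1$.

The case $d=r=1$ contains the Frenkel–Kontorova chain

$$\dot u_j=W'(u_{j+1}-u_j)-W'(u_j-u_{j-1})+V'(u_j)+f(t), \tag{2}$$

where $W,V\in C^2$, $W''>0$, and $V$ and the continuous force $f$ are $1$-periodic.

All solutions are understood to have bounded *spacing* $\sup_{t,\,|i-j|=1}|u_i(t)-u_j(t)|$. A solution is *entire* if it is defined for all $t\in\mathbb R$. A configuration $x$ has *bounded width*, with mean spacing $\rho$, if $x_j-\rho\cdot j$ is bounded. It has *uniform mean spacing* $\rho$ if it satisfies the weaker condition

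$$\sup_j|x_{j+k}-x_j-\rho\cdot k|=o(|k|). \tag{3}$$

Solutions of bounded width have a mean velocity $v=v(\rho)$, which is continuous in $\rho$ (Lemma 2).

The group $G=\mathbb Z^d\times\mathbb Z\times\mathbb Z$ acts on solutions. For $g=(k,n,m)$ put

$$(gu)_j(t)=u_{j+k}(t+n)+m,\qquad \alpha(g)=\rho\cdot k+v(\rho)n+m .$$

An entire solution $w$ is *Birkhoff* if $gw\ge w$ whenever $\alpha(g)>0$. Let $\mathcal B_\rho$ be the set of Birkhoff solutions. A solution $u$ *synchronizes uniformly* if, for every $R$,

$$\lim_{t\to\infty}\ \sup_j\ \inf_{w\in\mathcal B_\rho}\ \max_{|i-j|\le R}|u_i(t)-w_i(t)|=0 .$$

We call $\rho$ *depinned* if (1) has a family of solutions, called *leaves*,

$$w^s_j(t)=h(t,\rho\cdot j+vt+s),\qquad s\in\mathbb R,$$

where $h$ is continuous, strictly increasing in its second variable, and $h(t,x)-x$ is $1$-periodic in both variables.

This restates the definition in [S1], which asks for a space-time invariant measure whose support is totally ordered and projects onto the circle. Such a support is a circle on which $G$ acts, preserving a measure of full support. The action is therefore conjugate to the rotations by $\alpha(g)$, and the conjugacy gives $h$. Conversely, Lebesgue measure in $s$ gives such a measure. The leaves at $t=0$ form the set $\mathcal S_\rho$ of synchronized states in [S1].

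### 1.2 Previous results

For constant driving, Middleton [M] showed that order preservation leads to a unique sliding state. Baesens and MacKay [BM] proved that this state is globally attracting for finite chains, for spatially periodic configurations, and for configurations that are already rotationally ordered. Hull functions, synchronized solutions and the velocity $v(\rho)$ were constructed in [FIM, Q1, Q2, S2, RS].

For general data on the infinite chain, the strongest result I know is the following.

> **Theorem (Slijepčević [S1], building on [S2]).** Consider (2), with $W,V,f$ analytic if $f$ is not constant. Let $\rho$ be depinned, and let $u(0)$ have bounded width and mean spacing $\rho$. For each neighbourhood of $\mathcal S_\rho$, the proportion of pairs $(k,n)\in[-N,N]\times[0,N]$ for which $u_{\cdot+k}(n)$ lies in that neighbourhood tends to $1$.

This allows defects that never disappear, and it gives no rate. The closing section of [S1] notes that its method, intersection counting, does not apply to longer-range interactions. It also asks for relaxation bounds independent of the size of the chain.

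Diffusive rates are known for wave trains of reaction–diffusion systems [dR, AdR]. Those results assume spectral stability and data close to a slowly modulated wave train.

### 1.3 New results

Let $d=1$. A *locking interval* is a nondegenerate closed interval on which $v(x)=ax+b$ with $a,b\in\mathbb Q$. We call $\rho$ *unlocked* if $(\rho,v(\rho))\notin\mathbb Q^2$ and $\rho$ lies in no locking interval. In particular, $\rho$ is unlocked whenever $v(\rho)\notin\mathbb Q+\mathbb Q\rho$.

**Theorem 1.** *Let $d=1$ and assume (H1) and (H2). There is an at most countable set $E\subset\mathbb R$, depending only on $F$, with the following property. Suppose that one of these holds:*

* *(a) $\rho$ is depinned and $\rho\notin E$;*
* *(b) $\rho$ is depinned and unlocked;*
* *(c) $r=1$ and $\rho$ is unlocked, whether depinned or not.*

*Then:*

1. *Every entire solution that satisfies (3) uniformly in $t$ is Birkhoff. If $\rho$ is depinned, it is a leaf.*
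2. *A solution synchronizes uniformly if and only if $u(0)$ has uniform mean spacing $\rho$.*
3. *In that case, for every $g$ with $\alpha(g)>0$ there is a finite time after which $gu>u$ at every site.*

*The convergence in 2 and the time in 3 are uniform over all data with a common bound in (3).*

In cases (a) and (b), the full $\omega$-limit set therefore lies in $\mathcal S_\rho$, even if arbitrary spatial translations are applied along the way.

**Theorem 2.** *Let $d$ and $r$ be arbitrary, let $F$ satisfy (H1) and (H2) and be independent of $t$, and suppose $v=v(\rho)\ne0$. Then there is $h\in C^1(\mathbb R)$, with $h'>0$ and $h(x+1)=h(x)+1$, such that $h(\rho\cdot j+vt)$ solves (1).*

*Let $u$ be any solution with $|u_j(0)-\rho\cdot j|\le K$, and write $u_j(t)=h(\rho\cdot j+vt+\theta_j(t))$. Then*

$$\sup_{|i-j|=1}|\theta_i(t)-\theta_j(t)|+\sup_j|\dot\theta_j(t)|\le \frac{C\,\operatorname{osc}\theta(0)}{\sqrt{1+t}}\qquad(t\ge0). \tag{4}$$

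*If moreover $q\rho\in\mathbb Z^d$ and $u_j(0)-\rho\cdot j$ is $q$-periodic in each coordinate, then*

$$\operatorname{osc}\theta(t)\le 2e^{-t/(Cq^2)}\operatorname{osc}\theta(0). \tag{5}$$

*Here $\operatorname{osc}=\sup_j-\inf_j$. The constant $C$ is effective and depends only on $F$ and on upper bounds for $K$, $|\rho|$ and $1/|v|$.*

Estimate (4) is a relaxation bound independent of the system size, as asked for in [S1]. For (2) with constant $f\neq0$, every depinned $\rho$ has $v(\rho)\ne0$ (Section 5), so there are no exceptional mean spacings in that case.

Neither the exponent $1/2$ nor the time scale $q^2$ can be improved. For $W(p)=p^2/2$ and $V=0$, the phase $\theta$ solves the discrete heat equation. A step attains the rate in (4), and the lowest nonconstant Fourier mode attains the time scale in (5).

**Theorem 3.** *There is a chain (2) with $W(p)=p^2/2$, $V\in C^2$ and $f=0$ for which $\rho=1/2$ is depinned, but some equilibrium of bounded width and mean spacing $1/2$ crosses one of its own translates. Hence $E$ cannot be taken empty in general.*

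Theorem 1 gives no rate, and time-periodic driving in dimension $d\ge2$ is not treated. At exceptional values of $\rho$ covered by neither Theorem 1 nor Theorem 2, I do not improve the density-one statement.

**Methods.** Theorem 1 compares $u$ with Birkhoff solutions of a *different* mean spacing, by maximizing a phase difference between two sites. This develops the sliding method of [BN], a form of which is used in [S1]. Theorem 2 rests on a discrete heat inequality for the modulus of continuity of hitting times. It is inspired by Kruzhkov's doubling of variables as used in [AC], and by [BB].

## 2. Comparison and Birkhoff solutions

The facts in this section are standard. We prove them under (H1) and (H2) for completeness.

Fix a spacing bound $N\ge1$. On the convex set $\{x:|x_k-x_0|\le rN\text{ for }k\in B\}$ we have

$$|F|\le M,\qquad |\partial_kF|\le\Lambda,\qquad \partial_kF\ge\delta\quad(|k|=1),$$

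for some constants $M,\Lambda>0$ and $\delta\in(0,1]$. Throughout, $\nu$ denotes a lattice vector with $|\nu|=1$, and $y^-=\max(-y,0)$.

**Lemma 1.** *Let $u,z$ be solutions on $[t_0,t_1]$ with spacing at most $N$, and put $y=z-u$.*

* *(a) Let $J\subset\mathbb Z^d$. If $y\ge0$ on $J$ at time $t_0$, and on $(J+B)\setminus J$ at all times, then $y\ge0$ on $J$ at all times.*
* *(b) With $C_0=\Lambda|B|e^r$, we have $\sup_je^{-|j|}y_j^-(t)\le e^{C_0(t-t_0)}\sup_je^{-|j|}y_j^-(t_0)$.*
* *(c) Whenever $y\ge0$ on $j+B$, we have $\dot y_j\ge-\Lambda y_j+\delta y_{j+\nu}$ for each $\nu$.*

*Proof.* By the mean value formula, $\dot y_j=\sum_{k\in B}c_{jk}(t)y_{j+k}$. Here $|c_{jk}|\le\Lambda$, $c_{jk}\ge0$ for $k\ne0$, and $c_{j\nu}\ge\delta$. This gives (c).

It also gives $\frac{d}{dt}y_j^-\le\Lambda\sum_{k\in B}y^-_{j+k}$ almost everywhere. If $y\ge0$ on $(J+B)\setminus J$, the bounded function $m(t)=\sup_{j\in J}e^{-|j|}y_j^-(t)$ therefore satisfies $m(t)\le m(t_0)+C_0\int_{t_0}^tm$. Gronwall's inequality gives (a) and (b). ∎

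We record three consequences.

*Existence.* Equation (1) is locally well posed in $u(0)+\ell^\infty$. Comparing $u$ with its translates shows that integer upper and lower bounds on $u_{j+k}-u_j$, valid for all $j$, persist in time. Hence solutions exist for all $t\ge0$, and the left side of (3) never exceeds its initial value by more than $1$.

*Compactness.* By the Arzelà–Ascoli theorem, a sequence of solutions with a common spacing bound and bounded $u_0(0)$ has a subsequence converging locally uniformly to a solution. All limits of solutions are taken in this sense.

*Harnack inequality.* If $y\ge0$ at all sites, integrating (c) along a shortest lattice path gives

$$y_j(t+x)\ge e^{-\Lambda x}\frac{(\delta x)^{|j-i|}}{|j-i|!}\,y_i(t),\qquad x>0. \tag{6}$$

In particular, two ordered entire solutions are either equal or strictly ordered everywhere.

**Lemma 2.** *There is a continuous function $v(\rho)$ such that $|u_j(0)-\rho\cdot j|\le K$ for all $j$ implies*

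$$|u_j(t)-\rho\cdot j-vt|\le K+C\qquad(t\ge0),$$

*with $C$ locally uniform in $\rho$. Moreover $\mathcal B_\rho\neq\emptyset$.*

*Proof.* Let $z$ be the solution with $z_j(0)=\rho\cdot j$, and put $a(t)=z_0(t)$. Then $|z_j(t)-\rho\cdot j-a(t)|\le1$. Comparing $z(n)$ with integer shifts of $z(0)$ gives

$$|a(n+n')-a(n)-a(n')|\le2\qquad(n,n'\in\mathbb N).$$

Hence $|a(n)-vn|\le2$ for some $v$. Each $a(n)$ is continuous in $\rho$ by Lemma 1(b), so $v$ is continuous. The bound on $u$ follows from $|\dot z_j|\le M$ and comparison with $z\pm\lceil K\rceil$.

Let $\zeta$ be an entire limit of $z(\cdot+n)-\lfloor vn\rfloor$, and put $\underline w=\sup\{g\zeta:\alpha(g)\le0\}$. Then $\zeta\le\underline w\le\zeta+m$ for some integer $m$. Let $w^{(n)}$ be the solution that equals $\underline w$ at time $-n$. By comparison, $\underline w\le w^{(n)}\le\zeta+m$ for $t\ge-n$.

Thus $w^{(n)}$ increases with $n$, and its limit $w$ is the least entire solution above $\underline w$. If $\alpha(g)>0$, then $gw\ge g\underline w\ge\underline w$, and so $gw\ge w$. ∎

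By definition, every $w\in\mathcal B_\rho$ satisfies

$$|w_{j+k}(t+n)-w_j(t)-\rho\cdot k-vn|\le1. \tag{7}$$

If $\alpha(g)>0$, applying (7) to the multiples of $g$ shows that $gw\neq w$. Hence $gw>w$ everywhere.

## 3. Phase functions

In Sections 3 and 4 we take $d=1$. Suppose $(\rho,v)\notin\mathbb Q^2$, so that $\alpha(G)$ is dense in $\mathbb R$. Given $w\in\mathcal B_\rho$, put

$$w^{s-}=\sup\{gw:\alpha(g)<s\},\qquad w^{s+}=\inf\{gw:\alpha(g)>s\}.$$

These are monotone limits of translates of $w$, so they are entire solutions. They satisfy

$$w^{s-}\le w^{s+}<w^{s'-}\quad(s<s'),\qquad gw^{s\pm}=w^{(s+\alpha(g))\pm}.$$

For fixed $(j,t)$, the intervals $[w_j^{s-}(t),w_j^{s+}(t)]$ partition $\mathbb R$. We call such an interval, which may be a single point, the *gap with label $s$*. The label of a point $x$ is continuous in $(t,x)$, because the sets where it is $<s$ or $>s$ are open. By equivariance, the label has the form

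$$\Phi(t,x)-\rho j-vt,$$

where $\Phi$ is continuous and nondecreasing in $x$, and $\Phi(t,x)-x$ is $1$-periodic in both variables.

We call $\Phi$ a *phase function for $\rho$*. The *phase* of a solution $u$ is

$$\theta_j(t)=\Phi(t,u_j(t))-\rho j-vt .$$

The phase of $w$ is $0$. For $g=(k,n,m)$, the phase of $gu$ is $\theta_{j+k}(t+n)+\alpha(g)$. In particular, an entire solution of constant phase is Birkhoff.

If $\rho$ is depinned, we may take $w$ to be a leaf. Then all gaps are points and $\Phi(t,\cdot)=h(t,\cdot)^{-1}$.

The inequality $\theta\le s$ is equivalent to $u\le w^{s+}$, and $\theta\ge s$ is equivalent to $u\ge w^{s-}$. So Lemma 1(a) gives a **maximum principle for phases**: a constant upper or lower bound for $\theta$ that holds initially on $J$, and at all times on $(J+B)\setminus J$, persists on $J$.

**Lemma 3.** *Let $(\rho,v(\rho))\notin\mathbb Q^2$.*

* *(a) Let $\Phi_n$ be phase functions for $\rho_n\to\rho$. After adding constants and passing to a subsequence, they converge uniformly to a phase function for $\rho$.*
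* *(b) If some entire solution has constant phase for each of two phase functions $\Phi,\tilde\Phi$ for $\rho$, then $\Phi-\tilde\Phi$ is constant.*

*Proof.* (a) Let $w_n$ define $\Phi_n$, and let $\alpha_n$ correspond to $\rho_n$. Adding an integer to $w_n$ changes $\Phi_n$ by a constant, so we may assume $w_n\to w$. Since $v$ is continuous, $w\in\mathcal B_\rho$. Let $\Phi$ be its phase function.

Let $(t_n,x_n)\to(t,x)$. If $\alpha(g)<\Phi(t,x)-vt$, then $(gw)_0(t)<x$. For large $n$ this gives $(gw_n)_0(t_n)<x_n$, and hence $\alpha_n(g)\le\Phi_n(t_n,x_n)-v(\rho_n)t_n$. Since $\alpha(G)$ is dense, $\liminf\Phi_n(t_n,x_n)\ge\Phi(t,x)$. The upper bound is symmetric. Periodicity now gives uniform convergence.

(b) Let $u$ be that solution. There is a constant $c$ such that $\Phi-\tilde\Phi=c$ at all points $(t,x_g)$, where $x_g=(gu)_0(t)$. For fixed $t$, the values $\Phi(t,x_g)$ are dense in $\mathbb R$. If $\Phi(t,x)>\Phi(t,x_g)$, then $x>x_g$, so $\tilde\Phi(t,x)\ge\Phi(t,x_g)-c$. Hence $\tilde\Phi\ge\Phi-c$. The reverse inequality is symmetric. ∎

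## 4. Proof of Theorem 1

### 4.1 Probes

We call $\rho'\ne\rho$ a *probe* for $\rho$ if $\rho'$ is irrational and at least one of the following holds:

* $\rho'$ is depinned;
* the line through $(\rho,v(\rho))$ and $(\rho',v(\rho'))$ is not of the form $y=ax+b$ with $a,b\in\mathbb Q$.

Let $P$ be the set of irrational depinned numbers. Let $E$ consist of $\mathbb Q$ together with the points of $P$ that are isolated in $P$ from at least one side. Any subset of $\mathbb R$ has at most countably many such points, so $E$ is countable.

In each of the cases (a), (b) and (c) we have

$$(\rho,v(\rho))\notin\mathbb Q^2,\quad\text{and probes accumulate at $\rho$ from both sides.} \tag{8}$$

In case (a) this follows from the definition of $E$. Now let $\rho$ be unlocked, and suppose $(\rho,\rho+\varepsilon)$ contains no probe. The slope of the chord from $\rho$ to $\rho'$ is continuous in $\rho'$ and rational for irrational $\rho'$. It takes only countably many values, so it is constant. Then $[\rho,\rho+\varepsilon]$ is a locking interval, a contradiction. The left side is treated in the same way.

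From now on we use only (8) and the assumption that $r=1$ or $\rho$ is depinned.

Fix a nondecreasing function $\Omega\ge1$ with $\Omega(n)=o(n)$. Let $\mathcal K$ be the set of entire solutions with

$$|u_{j+k}(t)-u_j(t)-\rho k|\le\Omega(|k|)\quad\text{for all }j,k,t .$$

This set is $G$-invariant and compact modulo the addition of integers. By (7), it contains $\mathcal B_\rho$.

**Lemma 4.** *Every $u\in\mathcal K$ satisfies $u_j(t)=\rho j+vt+o(|j|+|t|)$.*

*Proof.* Since $\mathcal K$ is $G$-invariant and velocities are bounded, it suffices to show that $u_0(n)-u_0(0)=vn+o(n)$ as $n\to+\infty$, uniformly on $\mathcal K$. We may assume $u_0(0)\in[0,1)$.

Let $z$ be the solution with $z_j(0)=\rho j$. Put $m=\lceil\Omega((C_0+1)n)\rceil+1$ and $y=z+m-u$. Then $y_j(0)\ge0$ for $|j|\le(C_0+1)n$, and $y_j^-(0)\le C|j|$ elsewhere. Lemma 1(b) gives $y_0^-(n)\le C'ne^{-n}$. Since $m=o(n)$, we get $u_0(n)\le vn+o(n)$. The lower bound is symmetric. ∎

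### 4.2 The two-point estimate

**Proposition 5.** *Let $\rho'>\rho$ be a probe. Let $\Phi'$ be a phase function for $\rho'$, defined by a leaf if $\rho'$ is depinned. Write $\theta'$ for the corresponding phase, and put*

$$D'(k)=\max\{\theta'_{j+k}(t)-\theta'_j(t):u\in\mathcal K,\ j\in\mathbb Z,\ t\in\mathbb R\}.$$

*Then $D'(k)\le\max_{0\le l<r}D'(l)$ for every $k\ge0$.*

*Proof.* In this proof, $w^{s\pm}$, gaps and $\alpha'$ refer to $\rho'$.

The maxima $D'(k)$ exist by compactness. Since $D'(k)\le(\rho-\rho')k+\Omega(k)+C$, we have $D'(k)\to-\infty$ as $k\to+\infty$. So $A=\max_{k\ge0}D'(k)$ exists, and all maximizing $k$ are at most some $L$.

Suppose the assertion fails. Choose $\eta>0$ with $D'(l)<A-4\eta$ for $0\le l<r$. Since $D'(0)=0$, we have $A>4\eta$. Choose $\varepsilon>0$, with $1/\varepsilon\in\mathbb N$, such that no phase $\theta'_j$ of a member of $\mathcal K$ changes by more than $\eta$ within time $\varepsilon$.

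Fix $u\in\mathcal K$ and a time $t_0$ at which the difference $A$ is attained. Let the two phases be $a$ and $b=a+A$. A *record at time $t$* is a pair of sites $j<j'$ with $\theta'_j(t)=a$ and $\theta'_{j'}(t)=b$. Every record has $j'-j\le L$.

**Claim.** *There is $c>0$ with the following property. If $(j,j')$ is a record at time $t$, then there is a record at time $t-\varepsilon$, and*

$$w^{b+}_{j'}(t)-w^{b-}_{j'}(t)\ge c. \tag{9}$$

To prove the claim, let $l'$ be the first site after $j$ with $\theta'_{l'}(t)\ge b-2\eta$. Let $l$ be the last site before $l'$ with $\theta'_l(t)\le a+2\eta$. Then $j\le l<l'\le j'$. The phases at $l$ and $l'$ differ by at least $A-4\eta$, so $l'-l\ge r$. By the choice of $l$, $l'$ and $\varepsilon$, throughout $[t-\varepsilon,t]$ we have

$$\theta'_i\le b-\eta\quad(l\le i<l'),\qquad\theta'_i\ge a+\eta\quad(l<i\le l'). \tag{10}$$

Since $\theta'_i\to\mp\infty$ as $i\to\pm\infty$, we may define

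$$b^*=\max_{i\ge l'}\theta'_i(t-\varepsilon),\qquad a^*=\min_{i\le l}\theta'_i(t-\varepsilon).$$

The outer boundary of $J=[l',\infty)$ is $[l'-r,l')$, which lies in $[l,l')$. By (10) and the maximum principle, $\theta'\le\max(b^*,b-\eta)$ on $J\times[t-\varepsilon,t]$. Evaluating at $(j',t)$ gives $b^*\ge b$. The same argument on $(-\infty,l]$ gives $a^*\le a$.

On the other hand, $b^*-a^*\le A$ by the definition of $A$. Hence $b^*=b$ and $a^*=a$, and there is a record at time $t-\varepsilon$.

It also follows that $y=w^{b+}-u\ge0$ on $[l,\infty)\times[t-\varepsilon,t]$. By (10) and the uniform continuity of $\Phi'$, we have $y_{l'-1}\ge c_0>0$ on this time interval, where $c_0$ depends only on $\Phi'$ and $\eta$. Lemma 1(c) applies at every site $i\ge l'$. Induction on $p\ge0$ gives

$$y_{l'-1+p}(t-\varepsilon+x)\ge c_0e^{-\Lambda x}\frac{(\delta x)^p}{p!},\qquad0\le x\le\varepsilon .$$

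Take $x=\varepsilon$ and $p=j'-l'+1\le L$. Since $u_{j'}(t)\ge w^{b-}_{j'}(t)$, we obtain (9). This proves the claim.

If $\rho'$ is depinned, all gaps are points, and (9) is already a contradiction.

Otherwise, the claim gives a record at each time $t_0-n$, $n\in\mathbb N$. Let $j_n$ be its right-hand site. Choose $m_n$ so that $g_n=(j_n,-n,m_n)$ has $\alpha'(g_n)\in[0,1)$. By (9) and equivariance, the gap at $(0,t_0)$ with label $b+\alpha'(g_n)$ has length at least $c$. The gaps with labels in $[b,b+1)$ are disjoint and lie in an interval of length $1$. So $\alpha'(g_n)$ takes only finitely many values, and we pass to a subsequence on which it is constant.

Since $\rho'$ is irrational, an element of $\ker\alpha'$ is determined by its time component. The kernel is nontrivial, so $\ker\alpha'=\mathbb Z\gamma$ for some $\gamma=(k,q,m)$ with $q\ne0$. Along the subsequence, $g_n=g_{n_0}+p_n\gamma$ with $|p_n|\to\infty$.

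The numbers $(g_nu)_0(t_0)$ all lie in one gap, so they are bounded. But Lemma 4 gives

$$(g_nu)_0(t_0)=p_n\alpha(\gamma)+o(|p_n|).$$

Hence $\alpha(\gamma)=0=\alpha'(\gamma)$. Both $(\rho,v(\rho))$ and $(\rho',v(\rho'))$ then lie on the rational line $kx+qy+m=0$. This contradicts the definition of a probe. ∎

### 4.3 Proof of assertion 1

Apply Proposition 5 to probes decreasing to $\rho$. Apply its mirror image under $j\mapsto-j$ to probes increasing to $\rho$. By Lemma 3(a), we obtain phase functions $\Phi^+$ and $\Phi^-$ for $\rho$ whose two-point functions $D^\pm$, defined like $D'$, satisfy

$$D^+(k)\le\max_{0\le l<r}D^+(l),\qquad D^-(-k)\le\max_{0\le l<r}D^-(-l)\qquad(k\ge0). \tag{11}$$

We show that every $u\in\mathcal K$ has constant phase. This suffices, because $\Omega$ is arbitrary.

**Case $r=1$.** By (11), for every $u\in\mathcal K$ the $\Phi^+$-phase is nonincreasing in $j$ and the $\Phi^-$-phase is nondecreasing in $j$. Note also that a phase independent of $j$ at every time is constant, by the maximum principle.

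Let $w$ be the Birkhoff solution defining $\Phi^-$. Its $\Phi^+$-phase is bounded and monotone in $j$, so it converges as $j\to+\infty$. Hence a limit of the translates $(k,0,-\lfloor\rho k\rfloor)w$, as $k\to+\infty$, has constant phase for both $\Phi^+$ and $\Phi^-$. By Lemma 3(b), $\Phi^+-\Phi^-$ is constant.

The phase of each $u\in\mathcal K$ is therefore both nonincreasing and nondecreasing in $j$. So it is constant, and $u$ is Birkhoff.

**Case $\rho$ depinned.** Let $\Phi(t,\cdot)=h(t,\cdot)^{-1}$, and let $w$ be the Birkhoff solution defining $\Phi^+$. By (7), the $\Phi$-phase of $w$ is bounded on $\mathbb Z\times\mathbb R$. Move a maximizing sequence of points into $\{0\}\times[0,1]$ by translations $g_n$ with $\alpha(g_n)\in[0,1)$, and take a limit $\tilde w$ of $g_nw$.

The $\Phi^+$-phase of $\tilde w$ is constant, and its $\Phi$-phase attains its supremum. Thus $\tilde w$ touches a leaf from below, and so equals that leaf. By Lemma 3(b), $\Phi^+-\Phi$ is constant. Likewise $\Phi^--\Phi$ is constant.

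Consequently $D^+=D^-=D$, the two-point function of $\Phi$. By (11), $A=\max_{k\in\mathbb Z}D(k)$ exists. Choose $u\in\mathcal K$ and $t$ such that $\theta(t)$ takes two values $a$ and $b=a+A$.

By the maximum principle, $\sup\theta(t-1)\ge b$ and $\inf\theta(t-1)\le a$. Since $\operatorname{osc}\theta(t-1)\le A$, both are equalities. So $u\le w^b$ from time $t-1$ on, with equality at some site at time $t$. By (6), $u(t-1)=w^b(t-1)$. Hence $A=0$, and every member of $\mathcal K$ is a leaf. ∎

### 4.4 Proof of assertions 2 and 3

Consider initial data with a common bound in (3). Choose $\Omega$ to exceed that bound by at least $1$.

Take solutions $u^{(n)}$ with such data, sites $j_n$, and times $t_n\to\infty$. Put $g_n=(j_n,\lfloor t_n\rfloor,m_n)$, with $m_n$ chosen so that $(g_nu^{(n)})_0(0)\in[0,1)$. A subsequence of $g_nu^{(n)}$ converges to some $w\in\mathcal K$, and $w\in\mathcal B_\rho$ by assertion 1.

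Since $\mathcal B_\rho$ is $G$-invariant, no such sequence can violate uniform synchronization. Since $gw>w$ when $\alpha(g)>0$, no such sequence can satisfy $(gu^{(n)})_{j_n}(t_n)\le u^{(n)}_{j_n}(t_n)$ for all $n$. This proves sufficiency in 2, assertion 3, and the uniformity statement.

Conversely, suppose $u$ synchronizes uniformly. By (7), for every $R$ there is a time $t$ with $|u_{j+R}(t)-u_j(t)-\rho R|\le2$ for all $j$. Since $u(t)-u(0)$ is bounded,

$$\limsup_{k\to\infty}\frac1k\sup_j|u_{j+k}(0)-u_j(0)-\rho k|\le\frac2R .$$

Letting $R\to\infty$ gives (3). ∎

## 5. Proof of Theorem 2

Replacing $u$ by $-u$ and $F(x)$ by $-F(-x)$ if necessary, we assume $v>0$. By Lemma 2,

$$|u_j(t)-\rho\cdot j-vt|\le K'$$

for some $K'$. Let $N\ge|\rho|+1$ bound the spacing. All constants below depend only on the quantities listed in the theorem. Since $F$ is autonomous, every real time translate of a solution is a solution.

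### Step 1. All particles eventually move forward

Put $T=(2K'+1)/v$ and $\kappa=e^{-\Lambda T}/T$. Then $\kappa<v\le M$.

Suppose $u(t+s)\ge u(t)$ for some $s>0$. Then $y=u(\cdot+s)-u\ge0$ on $[t,\infty)$, and

$$\int_t^{t+T}y_j=\int_0^s\big(u_j(t+T+x)-u_j(t+x)\big)\,dx\ge s(vT-2K')=s .$$

So $y_j\ge s/T$ at some time in $[t,t+T]$. Since $\dot y_j\ge-\Lambda y_j$, we get

$$u_j(t+T+s)-u_j(t+T)\ge\kappa s\quad\text{for all }j. \tag{12}$$

Let $\mathsf P(t,\sigma)$ be the statement that $u(t+s)\ge u(t)$ for all $s\ge\sigma$. It persists as $t$ increases, and $\mathsf P(0,T)$ holds. By (12) with $s=\sigma$ and the bound $|\dot u_j|\le M$,

$$\mathsf P(t,\sigma)\ \Longrightarrow\ \mathsf P\big(t+T,(1-\kappa/M)\sigma\big).$$

The function $\dot u_j$ is Lipschitz with constant $M_2=|B|\Lambda M$. After a bounded number of iterations, $\mathsf P(t,\kappa/M_2)$ holds. Then (12) with $s=\kappa/M_2$ and Taylor's formula give a constant $t_1$ such that

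$$c:=\kappa/2\le\dot u_j(t)\le M\qquad(t\ge t_1). \tag{13}$$

### Step 2. A heat inequality for hitting times

For $z=(j,x)\in\mathbb Z^d\times\mathbb R$ with $x\ge u_j(t_1)$, let $\tau(z)\ge t_1$ be the time at which $u_j=x$. Put

$$\psi(z)=\tau(z)-\frac{x-\rho\cdot j}{v},$$

so that $|\psi|\le K'/v$. In the rest of this proof, $g=(k,m)$ and the unit vectors $\nu$ lie in $\mathbb Z^{d+1}$. For $t\ge t_1$ define

$$D_t(g)=\sup\{\psi(z+g)-\psi(z):\tau(z)\ge t,\ \tau(z+g)\ge t\}.$$

This is nonincreasing in $t$, and $D_t(0)=0$. We claim that there are constants $L>0$ and $\lambda\in(0,1/4]$ such that

$$D_{t+L}(g)\le(1-2\lambda)D_t(g)+\lambda D_t(g-\nu)+\lambda D_t(g+\nu). \tag{14}$$

Fix $t$, $g$ and $\nu$. Call $z$ *admissible* if $\tau(z)\ge t$ and $\tau(z+g)\ge t$. Let $\ell$ be the supremum of $\tau(z+g)-\tau(z)$ over admissible $z$. For $s\ge s_0:=\max(t,t-\ell)$ put

$$y_j(s)=u_{j+k}(s+\ell)-m-u_j(s).$$

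This is a difference of two solutions, and it is nonnegative. Indeed, if $u_j(s)+m<u_{j+k}(t)$, this follows from (13). Otherwise $z=(j,u_j(s))$ is admissible, so $\tau(z+g)\le s+\ell$, and (13) applies again.

For admissible $z=(j,x)$, define the deficit

$$\Delta(z)=\ell-\tau(z+g)+\tau(z)=D_t(g)-\psi(z+g)+\psi(z)\ge0 .$$

Then $\tau(z)\ge s_0$, and (13) gives

$$c\,\Delta(z)\le y_j(\tau(z))\le M\Delta(z). \tag{15}$$

Set $L_0=N/c$, $Y=M(L_0+1)$ and $L=Y/c+L_0$. At a point with $\tau\ge t_1+L_0$, adding a unit vector changes $\tau$ by at most $L_0$.

Suppose $\tau(z)\ge t+L$ and $\tau(z+g)\ge t+L$, and put $z'=z-(0,Y)$. Then $z'$ and $z'+\nu$ are admissible, and their hitting times lie in $[\tau(z)-L,\tau(z)-1]$. Their sites are equal or adjacent to the site of $z$. By (6) and (15),

$$\Delta(z)\ge\lambda\big(\Delta(z')+\Delta(z'+\nu)\big),\qquad\lambda=\frac{c\,\delta e^{-\Lambda L}}{4M}.$$

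Now pair the four points crosswise:

$$\begin{aligned}\Delta(z')+\Delta(z'+\nu)&=2D_t(g)-\big[\psi(z'+g)-\psi(z'+\nu)\big]-\big[\psi(z'+g+\nu)-\psi(z')\big]\\&\ge2D_t(g)-D_t(g-\nu)-D_t(g+\nu).\end{aligned}$$

Since $\psi(z+g)-\psi(z)=D_t(g)-\Delta(z)$, taking the supremum over $z$ proves (14).

### Step 3. Decay

Let $X_p$ be the random walk on $\mathbb Z$ that moves by $\pm1$ with probability $\lambda$ each and otherwise stays put. By the reflection principle, the walk started at $1$ avoids $0$ for $p$ steps with probability

$$\mathbb P_0\big(X_p\in\{0,1\}\big)\le\frac1\pi\int_{-\pi}^{\pi}\Big(1-4\lambda\sin^2\frac\xi2\Big)^pd\xi\le(\lambda p)^{-1/2}.$$

Put $D^*=\sup_gD_{t_1}(g)\le2K'/v$. Iterating (14) along the positive multiples of $\nu$, and using $D_t(0)=0$, gives

$$D_t(\nu)\le D^*(\lambda p)^{-1/2}\qquad(t\ge t_1+pL). \tag{16}$$

### Step 4. The hull function

Apply Steps 1–3 to some $w\in\mathcal B_\rho$, starting at an arbitrarily negative time. By (7) we may take $K=2$ after subtracting an integer. Hence (13) holds for $w$ at all times. By (16), its function $\psi$ satisfies $\psi(z+\nu)\le\psi(z)$ for all $z$ and all unit vectors $\nu$. So $\psi$ is independent of $j$ and $1$-periodic in $x$.

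Put $H(x)=x+v\psi(x)$. Then $H(w_j(t))=\rho\cdot j+vt$. Thus $h=H^{-1}$ has the stated properties, and (13) bounds $h'$ above and below by positive constants. The leaves $w^s_j(t)=h(\rho\cdot j+vt+s)$ are time translates of $w$, so they are solutions.

### Step 5. Return to the phase

We return to $u$. Let $\beta=\operatorname{osc}\theta(0)$. By comparison with the leaves, $\theta$ stays in an interval of length $\beta$. For $z=(j,x)$ put

$$\vartheta(z)=\theta_j(\tau(z))=H(x)-x-v\psi(z).$$

Since $H(x)-x$ is periodic, $\vartheta(z+g)-\vartheta(z)=-v\big(\psi(z+g)-\psi(z)\big)$. Hence $D^*\le\beta/v$.

Let $t\ge t_2$, where $t_2$ is a sufficiently large constant, and put $\varepsilon=\beta t^{-1/2}$. By (16),

$$|\vartheta(z+\nu)-\vartheta(z)|\le C\varepsilon\quad\text{whenever }\tau(z),\tau(z+\nu)\ge t/2. \tag{17}$$

Fix $j$, and let $I=[u_j(t),u_j(t)+1]$. Let $a$ and $b$ be the minimum and maximum of $\vartheta(j,\cdot)$ on $I$, attained at $x_a$ and $x_b$. For $k\in B$ and $s\in[t,t+2/c]$, the point $(j+k,u_{j+k}(s))$ is reached from $\{j\}\times I$ by a bounded number of unit steps. So (17) gives

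$$a-C_1\varepsilon\le\theta_{j+k}(s)\le b+C_1\varepsilon. \tag{18}$$

Thus $y=w^{b+C_1\varepsilon}-u$ is nonnegative on $(j+B)\times[t,t+2/c]$, and $\dot y_j\ge-\Lambda y_j$ on that time interval.

At time $s_1=\tau(j,x_a)$ we have $y_j\ge(b-a)\min h'$. At time $s_2=\tau(j,x_b+1)$, which lies in $[s_1,t+2/c]$, we have $y_j\le C\varepsilon$ by (17). Therefore $b-a\le C\varepsilon$. By (18),

$$|\theta_{j+k}(t)-\theta_j(t)|\le C\beta t^{-1/2}\qquad(k\in B).$$

For $t\le t_2$ the left side is at most $\beta$. Next, taking $s=\theta_j(t)$,

$$h'(\rho\cdot j+vt+s)\,\dot\theta_j(t)=F\big((u_{j+k}(t))_k\big)-F\big((w^s_{j+k}(t))_k\big).$$

So $|\dot\theta_j|\le C\max_{k\in B}|\theta_{j+k}-\theta_j|$. This proves (4).

In the periodic case, $\theta(t)$ is $q$-periodic, so (4) gives $\operatorname{osc}\theta(t)\le Cdq\,t^{-1/2}\operatorname{osc}\theta(0)$. We may restart this estimate at any time, with $K'+1$ in place of $K$. The oscillation is nonincreasing and therefore halves on every time interval of length $C'q^2$. This proves (5). ∎

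**Remark.** *For (2) with constant $f\ne0$, every depinned $\rho$ has $v(\rho)\neq0$.*

Suppose $\rho$ is depinned and $v=0$. Put $p(t,x)=h(t,x+\rho)-h(t,x)$. Then

$$\partial_th=W'(p(t,x))-W'(p(t,x-\rho))+V'(h)+f .$$

The quantity $\int_0^1\big(W(p)-V(h)-fh\big)\,dx$ is periodic in $t$ and has derivative $-\int_0^1(\partial_th)^2dx$. So $\partial_th=0$. Integrating the equation against the Stieltjes measure $dh$ over one period gives

$$0=-\int W'(p)\,dp+\int V'(h)\,dh+f=f .$$

## 6. Proof of Theorem 3

We use Herman's description of invariant circles [H]. Let $\phi$ be an increasing $C^1$ diffeomorphism of $\mathbb R$ with $\phi(\phi(x))=x+1$. Put

$$V'(x)=2x-\phi(x)-\phi^{-1}(x)=2x+1-2\phi(x).$$

This function is $1$-periodic. It has mean zero, because $\phi-\mathrm{id}$ and $\phi^{-1}-\mathrm{id}$ have opposite means. So it defines a periodic $V\in C^2$, and (2) becomes

$$\dot u_j=u_{j+1}+u_{j-1}+1-2\phi(u_j).$$

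Extend any increasing homeomorphism $h:[0,\frac12]\to[0,\phi(0)]$ to $\mathbb R$ by the rule $h(x+\frac12)=\phi(h(x))$. Every sequence $h(j/2+s)$ is then an equilibrium. Hence $\rho=\frac12$ is depinned, for every such $\phi$.

Now define an increasing bounded sequence by

$$\xi_j=\frac{2j}9\quad(0\le j\le4),\qquad\xi_{-j}=-\frac{j}{100(j+1)},\quad\xi_{4+j}=\frac89+\frac j{100(j+1)}\quad(j\ge1).$$

Put $\bar\xi_j=(\xi_{j-1}+\xi_{j+1})/2$. The configuration $u_j=j/2+\xi_j$ is an equilibrium exactly when

$$\phi\big(\tfrac j2+\xi_j\big)=\tfrac{j+1}2+\bar\xi_j\quad\text{for all }j. \tag{19}$$

We construct $\phi$ satisfying (19). Let

$$I_-=\big[-\tfrac1{50},\tfrac19\big],\qquad I_+=\big[\tfrac79,\tfrac89+\tfrac1{50}\big].$$

Their translates by $\frac12\mathbb Z$ are pairwise disjoint and contain none of $\xi_1,\xi_2,\xi_3$. Both $\xi_j$ and $\bar\xi_j$ lie in the interior of $I_-$ for $j\le0$, and in the interior of $I_+$ for $j\ge4$.

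Set $(x_j,y_j)=(\xi_j,\bar\xi_j)$ for even $j$, and $(x_j,y_j)=(\bar\xi_j,\xi_j)$ for odd $j$. The increments $x_{j+1}-x_j$ and $y_{j+1}-y_j$ are, in some order,

$$\tfrac12(\xi_{j+2}-\xi_j)\quad\text{and}\quad\tfrac12(\xi_{j+1}-\xi_{j-1}).$$

They are positive, and their ratio tends to $1$ as $|j|\to\infty$. The sequences $x_j$ and $y_j$ also have the same limits at $\pm\infty$.

Hence there is an increasing $C^1$ diffeomorphism $\chi$ of each of $I_-$ and $I_+$, equal to the identity near the endpoints, with $\chi(x_j)=y_j$ for $j\le0$ and for $j\ge4$. To obtain it, choose $\chi'$ positive, equal to $1$ at each $x_j$, and with the required mean between consecutive points. Since these means tend to $1$, we can arrange that $\chi'\to1$ at the two accumulation points. Beyond those points, take $\chi=\mathrm{id}$.

For $x\in I_-\cup I_+$ and $n\in\mathbb Z$, define

$$\phi(x+n)=\chi(x)+n+\tfrac12,\qquad\phi\big(x+n+\tfrac12\big)=\chi^{-1}(x)+n+1 .$$

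Put $\phi(x)=x+\frac12$ elsewhere. Then $\phi$ is a $C^1$ diffeomorphism with $\phi\circ\phi=\mathrm{id}+1$. Equation (19) holds by construction for $j\le0$ and $j\ge4$. It holds for $j=1,2,3$ because $\bar\xi_j=\xi_j$ there.

So $u$ is an equilibrium of bounded width and mean spacing $\frac12$. The quantity $u_{j+3}-2-u_j$ equals $\frac16$ at $j=1$ and tends to $-\frac12$ as $|j|\to\infty$. Thus $u$ crosses its translate $u_{\cdot+3}-2$ at all times, and it does not synchronize. ∎
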